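\documentclass[a4paper,11pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remarkth}[theorem]{Remark}
\newenvironment{remark}{\begin{remarkth}\upshape}{\hfill$\diamond$\end{remarkth}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\tg}{\mathbf{t}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ph}{\varphi}

\title{Nonholonomic momentum bundle maps and the fall of a rolling disk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper determines which disks, rolling without slipping on a horizontal plane, fall flat with positive probability. It is classical that almost no motion of an axisymmetric disk falls. For an arbitrary mass distribution we show that the falling motions have measure zero in exactly three explicit cases, and that they contain an open set in all others. In particular, a thin coin almost never falls, while a generic thick coin does so with positive probability. The proof uses first integrals of the singular part of the equations near the flat position, phrased in terms of the momentum bundle maps used by Balseiro and Machado Tereza. It extends to noncircular edges, and it also produces open sets of motions in which the contact point makes infinitely many turns in finite time, with no loss of energy.
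\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}\label{S:Intro}

In this paper we solve the problem of the falling disk for an arbitrary distribution of mass. A rigid body touches a horizontal plane at one point of a sharp circular edge and rolls under gravity, without slipping and without dissipation. Spinning about the vertical is allowed. The equations of motion are singular when the whole edge lies on the plane, and a motion is said to \emph{fall} if it reaches this position in finite time. The problem is to decide whether the set $\F$ of initial conditions that fall has measure zero.

For an axisymmetric disk, thin or thick, the following facts are well known, see e.g.\ \cite{BM,BMK}.
\begin{enumerate}
\item[$(i)$] Two first integrals, linear in the momenta, reduce the system to one degree of freedom.
\item[$(ii)$] The flow preserves a smooth volume.
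\item[$(iii)$] The set $\F$ has measure zero, as shown by Kolesnikov \cite{Kol} and Fedorov \cite{Fe}. For the thin disk it is a semi-analytic set of codimension one \cite{CD}.
\end{enumerate}

Property $(iii)$ was extended to some nonintegrable problems by Kozlov \cite{Ko} and by Afonin and Kozlov \cite{AK}. For a general mass distribution, however, the integrals in $(i)$ are not available, and $(ii)$ holds only in exceptional cases \cite{Bi}. Bizyaev, Borisov and Mamaev \cite{BBM} proved $(iii)$ for an inhomogeneous disk under an additional constraint that forbids spinning. For the classical rolling model the question has, to our knowledge, remained open.

All these results say that a disk almost never falls. We show that this is false in general. Theorem~\ref{T:disk} states that $\F$ has measure zero \emph{if and only if} one of the following holds:
\begin{enumerate}
\item[(a)] the center of mass lies in the plane of the edge, and the normal to this plane is a principal axis of inertia;
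\item[(b)] the center of mass is the center of the edge;
\item[(c)] these two centers are distinct, and the inertia tensor is invariant under the rotations about the line joining them.
\end{enumerate}
For every other disk, $\F$ contains a nonempty open set. Case (a) includes all thin disks, whatever their density. On the other hand, an arbitrarily small generic change in the mass distribution of a thick coin makes it fall with positive probability. Proposition~\ref{P:reaction} shows that such falls can occur with a positive normal reaction and a finite coefficient of friction.

We phrase our method in the language of the momentum map reduction of Balseiro and Machado Tereza \cite{BT}. There, the nonholonomic momentum bundle map of \cite{BKMM} is read in a position-dependent basis of sections, chosen so that its components are conserved, and the dynamics is then studied on each level set. An asymmetric disk has no such basis in general. The observation that we use is that the \emph{singular part} of its equations does: it governs an auxiliary nonholonomic system that satisfies the hypotheses of \cite{BT}. This gives substitutes for the three properties above.
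\begin{enumerate}
\item[$(i')$] The three components $u_1,u_2,u_3$ of the auxiliary momentum bundle map have bounded derivatives along the true motion, up to the flat position. Near that position the body therefore follows a planar vector field attached to a level set of $u$.
\item[$(ii')$] The divergence of the flow with respect to a volume built from $du_1du_2du_3$ has a single unbounded term, whose coefficient is an explicit function $\beta$ on the edge.
\item[$(iii')$] If $\beta\not\equiv0$, then $\F$ has interior points. If $\beta\equiv0$ and the volume is single-valued, then $\F$ has measure zero.
\end{enumerate}

These statements hold for any smooth edge of positive curvature. They give a second complete classification, for edges of arbitrary shape whose plane is orthogonal to a principal axis (Theorem~\ref{T:principal}). For the remaining noncircular edges one degenerate case is left undecided, see Remark~\ref{R:gap}.

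The momentum bundle map also has a holonomy around the edge, and this produces a second kind of fall (Theorem~\ref{T:turns}). For a generic disk close to a symmetric thick coin, there is an open set of motions in which the contact point circulates at a rate comparable to $(T-t)^{-1}$, where $T$ is the time of the fall. This is a conservative counterpart of the finite-time singularity of Euler's disk \cite{Mo}, which is driven by dissipation.

Regarding the closest earlier work, we note the following.
\begin{itemize}
\item A blow-up of the flat position is the main tool in \cite{BBM}. Our open sets of falls need a nonzero spin, which is excluded in that model.
\item The fast passage of the contact point along the edge during a near fall was analyzed for symmetric bodies in \cite{CD,SR,CHH}. Equation \eqref{Eq:linear} below describes this passage for an arbitrary body.
\item The proof that $\F$ has measure zero is a flux estimate of the kind used for collisions in celestial mechanics \cite{Sa,FK}, with bounded divergence in place of an invariant volume. For the contents of \cite{AK,Fe,Kol,Ko} we rely on the accounts in \cite{BM,BMK}. None of the results of these papers is used in our proofs.
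\end{itemize}

Section~\ref{S:Rolling} sets up the equations and Section~\ref{S:Momentum} constructs the momentum bundle map. The criteria for falling are proved in Section~\ref{S:Criteria} and made explicit in Section~\ref{S:Classification}. Section~\ref{S:Examples} treats three examples.

\section{Rolling on a sharp edge}\label{S:Rolling}

In this section we write the equations of motion so that their singular term is isolated.

\subsection{The equations of motion}

Consider a rigid body of mass $m$ whose central inertia tensor $I$ is any positive definite symmetric matrix. Its \emph{edge} is a smooth closed convex plane curve of positive curvature. When the edge is a circle we call the body a \emph{disk}. All vectors are written in a positively oriented orthonormal frame $(\e_1,\e_2,\e)$ attached to the body, with $\e$ normal to the plane of the edge. Let
$$
\n=\cos\ph\,\e_1+\sin\ph\,\e_2,\qquad \tg=\n',\qquad \gamma=\sin\theta\,\n+\cos\theta\,\e,
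$$
where $\gamma$ is the upward unit vertical and a prime denotes $d/d\ph$. The components of a vector $\xi$ in the frame $(\n,\tg,\e)$ are denoted by $\xi_\n,\xi_\tg,\xi_\e$, and $\oint$ is the integral with respect to $\ph$ over $[0,2\pi]$.

For $0<\theta<\pi$ the contact point is the lowest point of the edge, and it depends only on $\ph$. The vector from this point to the center of mass is
\begin{equation}\label{Eq:x}
x(\ph)=h\,\n+h'\,\tg+c\,\e,\qquad x'=\rho\,\tg,
\end{equation}
where $h(\ph)$ is a support function, $\rho=h+h''>0$ is the radius of curvature, and the constant $c$ is the height of the center of mass over the plane of the edge. As usual, we disregard contacts with other parts of the body. The falls constructed below stay as close as we wish to $\theta=0$, so this is no restriction for a convex body with a flat face, such as a coin or a can.

Let $\omega$ be the angular velocity, $v$ the velocity of the center of mass, $g>0$ the acceleration of gravity and $\mathbf N$ the reaction of the plane. The motion is governed by
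$$
v=\omega\times x,\qquad m(\dot v+\omega\times v)=\mathbf N-mg\gamma,\qquad I\dot\omega+\omega\times I\omega=-x\times\mathbf N,\qquad \dot\gamma=\gamma\times\omega .
$$
The first two equations give
\begin{equation}\label{Eq:reaction}
\mathbf N=m\big(\dot\omega\times x+\dot\ph\,\omega\times x'+\omega\times(\omega\times x)+g\gamma\big).
\end{equation}
We define the inertia tensor $K(\ph)$ at the contact point, a matrix $A(\ph)$ and a vector $F$ by
$$
K\xi=I\xi+m\,x\times(\xi\times x),\qquad A\xi=-mK^{-1}\big(x\times(\xi\times x')\big),\qquad F=K^{-1}(K\omega\times\omega+mg\,\gamma\times x).
$$
Eliminating $\mathbf N$ and using $x\times(\omega\times(\omega\times x))=\omega\times(x\times(\omega\times x))$, we obtain the system
\begin{equation}\label{Eq:motion}
\dot\theta=-\omega_\tg,\qquad \dot\ph=\omega_\n\cot\theta-\omega_\e,\qquad \dot\omega=\dot\ph\,A\omega+F
\end{equation}
on the phase space $P=(0,\pi)\times S^1\times\R^3$. It preserves the energy $H=\frac12\,\omega\cdot K\omega+mg\,x\cdot\gamma$. Observe that $F$ is smooth up to $\theta=0,\pi$, so the singularity enters only through $\dot\ph$.

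\subsection{The falling set}

\begin{definition}
A solution of \eqref{Eq:motion} \emph{falls} at time $T<\infty$ if $\theta(t)$ tends to $0$ or to $\pi$ as $t\uparrow T$. The \emph{falling set} $\F\subset P$ consists of the initial conditions of the solutions that fall at some positive time.
\end{definition}

The energy bounds $\omega$, so $\theta$ is a Lipschitz function of time along each solution. Hence a solution either falls or is defined for all $t>0$. Measure zero always refers to the Lebesgue measure on $P$.

\section{The momentum bundle map}\label{S:Momentum}

Following \cite{BKMM,BT}, consider a nonholonomic system with constraint distribution $D$ and a symmetry group with Lie algebra $\mathfrak g$ and vertical distribution $V$. Let $S=D\cap V$, and let $\mathfrak g_S$ be the bundle whose fiber at a point consists of the elements of $\mathfrak g$ with infinitesimal generator in $S$ at that point. The \emph{nonholonomic momentum bundle map} $J_{\rm nh}$ is the canonical momentum map, regarded as a map with values in $\mathfrak g_S^*$. A section $\xi$ of $\mathfrak g_S$ is a \emph{horizontal gauge symmetry} if $\langle J_{\rm nh},\xi\rangle$ is conserved \cite{BGM}. The reduction in \cite{BT} requires that $D+V$ be the whole tangent bundle and that $\mathfrak g_S$ have an invariant basis of horizontal gauge symmetries.

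\subsection{An auxiliary system with a basis of horizontal gauge symmetries}

On $\R\times\R^3\times\R^3$, with coordinates $(\ph,y_1,y_2)$ and velocities $\omega=\dot y_1$, $v=\dot y_2$, consider the Lagrangian and the constraint
\begin{equation}\label{Eq:aux}
L=\tfrac12\big(\dot\ph^2+\omega\cdot I\omega+m|v|^2\big),\qquad v=\omega\times x(\ph).
\end{equation}
This is a coupled system of the type studied in \cite{MV}. It is invariant under the translations of $(y_1,y_2)$, and $D+V$ is the whole tangent bundle. The fiber of $\mathfrak g_S$ is $\{(\xi,\xi\times x):\xi\in\R^3\}$, which we identify with $\R^3$. Then
$$
\langle J_{\rm nh},\xi\rangle=I\omega\cdot\xi+m\,v\cdot(\xi\times x)=K\omega\cdot\xi ,
$$
so $J_{\rm nh}$ is the angular momentum about the contact point. As in other problems with one shape variable \cite{BS}, the horizontal gauge symmetries solve a linear differential equation.

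\begin{proposition}\label{P:aux}
For the system \eqref{Eq:aux} the following holds.
\begin{enumerate}
\item[$(i)$] The equations of motion are $\ddot\ph=0$ and $\dot\omega=\dot\ph\,A\omega$.
\item[$(ii)$] We have $K'+KA+A^{T}K=0$. Consequently, every solution of
\begin{equation}\label{Eq:linear}
\xi'=A(\ph)\,\xi,\qquad \ph\in\R,
\end{equation}
is a horizontal gauge symmetry, and $\xi\cdot K\eta$ is constant for any two solutions $\xi,\eta$.
\end{enumerate}
\end{proposition}

\begin{proof}
$(i)$ The Lagrange--d'Alembert equations are $\ddot\ph=0$ and $I\dot\omega+m\,x\times\dot v=0$. It suffices to substitute $\dot v=\dot\omega\times x+\dot\ph\,\omega\times x'$.

$(ii)$ For fixed vectors $\xi,\eta$ we have $\xi\cdot K\eta=\xi\cdot I\eta+m(\xi\times x)\cdot(\eta\times x)$, and hence
$$
\xi\cdot K'\eta=m(\xi\times x)\cdot(\eta\times x')+m(\xi\times x')\cdot(\eta\times x)=-\xi\cdot KA\eta-\eta\cdot KA\xi .
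$$
The remaining assertions follow by differentiating $K\omega\cdot\xi$ and $\xi\cdot K\eta$.
\end{proof}

We fix solutions $\xi_1,\xi_2,\xi_3$ of \eqref{Eq:linear} that are orthonormal for $K$, and we read $J_{\rm nh}$ in this basis:
$$
u_i:=K\omega\cdot\xi_i(\ph),\qquad\mbox{so that}\qquad \omega=\omega(\ph,u):=\sum_i u_i\,\xi_i(\ph),\qquad |u|^2=\omega\cdot K\omega .
$$
A level set $\{u=u^0\}$ is thus the graph of the solution $\omega(\cdot,u^0)$ of \eqref{Eq:linear}. The basis need not be periodic. Its \emph{holonomy} $\mathsf M:\xi(0)\mapsto\xi(2\pi)$ is a rotation of $\R^3$ for the scalar product $K(0)$. In particular, \eqref{Eq:linear} always has a nonzero $2\pi$-periodic solution.

\subsection{The rolling body in momentum coordinates}

We now use $(\theta,\ph,u)$, with $\ph\in\R$, as coordinates on the universal cover of $P$.

\begin{proposition}\label{P:u}
In these coordinates the system \eqref{Eq:motion} reads
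\begin{equation}\label{Eq:u}
\dot\theta=-\omega_\tg,\qquad \dot\ph=\omega_\n\cot\theta-\omega_\e,\qquad \dot u_i=KF\cdot\xi_i,
\end{equation}
where $\omega=\omega(\ph,u)$. When $u$ ranges in a bounded set, $|\dot u|$ is bounded uniformly in $\theta\in(0,\pi)$ and $\ph\in\R$.
\end{proposition}

\begin{proof}
The terms of $\dot u_i$ that contain $\dot\ph$ cancel by Proposition~\ref{P:aux}$(ii)$. Since $\xi_i\cdot I\xi_i\le\xi_i\cdot K\xi_i=1$, the sections $\xi_i$ are bounded on $\R$, and the bound on $\dot u$ follows.
\end{proof}

\begin{remark}
The system \eqref{Eq:aux} satisfies the hypotheses of \cite{BT}, so its level sets reduce to copies of $T^*\R$, on which $\ph$ moves freely. For the rolling body we keep the level sets, but the free motion is replaced by the first two equations in \eqref{Eq:u}. We will not need the gauge transformation of the bracket constructed in \cite{BT}.
\end{remark}

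The behavior on a level set is controlled by the two periodic functions
$$
\alpha:=m\rho\;\n\cdot K^{-1}(\e\times x),\qquad \beta:=m\rho\;\n\cdot K^{-1}(x\times\n).
$$

\begin{lemma}\label{L:ab}
We have $A\xi=m\rho\,K^{-1}(\xi_\n\,\e\times x+\xi_\e\,x\times\n)$. Moreover:
\begin{enumerate}
\item[$(i)$] every solution of \eqref{Eq:linear} satisfies $(\xi_\n)'=\xi_\tg+\alpha\,\xi_\n+\beta\,\xi_\e$;
\item[$(ii)$] $\beta=m\rho\,\Delta/\det K$, where $\Delta:=\det(\n,\,Ix,\,I\n-mh\,x)$;
\item[$(iii)$] $\oint\alpha=-\oint\e\cdot A\e$.
\end{enumerate}
\end{lemma}

\begin{proof}
The formula for $A$ follows from $\xi\times x'=\rho(\xi_\n\e-\xi_\e\n)$, and it implies $(i)$ because $\n'=\tg$. For $(ii)$, we use $K^{-1}(x\times\n)=(Kx\times K\n)/\det K$ together with $Kx=Ix$ and $K\n=I\n+m|x|^2\n-mh\,x$. Finally, $A\tg=0$ gives $\operatorname{tr}A=\alpha+\e\cdot A\e$, while Proposition~\ref{P:aux}$(ii)$ gives $\operatorname{tr}A=-\frac12(\log\det K)'$. This proves $(iii)$.
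\end{proof}

\section{Criteria for falling}\label{S:Criteria}

In this section the edge is arbitrary. The two constructions of falls share one argument. We find a level set of $u$ on which the body is driven to $\theta=0$ in a time of order $\theta$. By Proposition~\ref{P:u}, the true motion does not have time to move away from that level set.

\subsection{Open sets of falling motions}

\begin{theorem}\label{T:open}
If $\beta(\ph_0)\ne0$ for some $\ph_0$, then $\F$ contains a nonempty open set. This set can be chosen so that $\theta$ and $|\ph-\ph_0|$ remain arbitrarily small until the fall.
\end{theorem}

\begin{proof}
Choose $\lambda\in\R$ with $1+\lambda\beta(\ph_0)<0$, and let $\xi=\omega(\cdot,u^0)$ be the solution of \eqref{Eq:linear} with $\xi(\ph_0)=\tg+\lambda\e$. At $\ph_0$ we have $\xi_\n=0$, $\xi_\tg=1$ and, by Lemma~\ref{L:ab}$(i)$, $(\xi_\n)'<0$. Hence, for any small $\delta>0$,
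$$
\xi_\n(\ph_0-\delta)>0>\xi_\n(\ph_0+\delta)\qquad\mbox{and}\qquad \xi_\tg>\tfrac12\ \mbox{ on }[\ph_0-\delta,\ph_0+\delta].
$$
Consider the region
$$
B=\{\,0<\theta\le\varepsilon,\ \ |\ph-\ph_0|\le\delta,\ \ |u-u^0|\le\varepsilon\,\}.
$$
If $\varepsilon$ is small, then \eqref{Eq:u} gives $\dot\theta\le-\frac12$ on $B$, $\dot\ph>0$ on the face $\ph=\ph_0-\delta$, and $\dot\ph<0$ on the face $\ph=\ph_0+\delta$. We also have $|\dot u|\le C$ on $B$.

Take an initial condition in the open set defined by $|\ph-\ph_0|<\delta$, $|u-u^0|<\varepsilon/2$ and $\theta<\min\{\varepsilon,\varepsilon/4C\}$. The solution can spend a time at most $2\theta(0)$ in $B$. During this time $u$ changes by less than $\varepsilon/2$, and the solution cannot cross the faces $\theta=\varepsilon$ or $\ph=\ph_0\pm\delta$. Therefore it falls without leaving $B$.
\end{proof}

\subsection{Bodies that almost never fall}

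\begin{theorem}\label{T:null}
If $\beta\equiv0$ and $\oint\alpha=0$, then $\F$ has measure zero.
\end{theorem}

\begin{proof}
Since $\oint\alpha=0$, there is a positive periodic function $f(\ph)$ with $f'=-\alpha f$. The measure $du=\sqrt{\det K}\,d\omega$ is single-valued, so
$$
\mu=f(\ph)\sin\theta\;d\theta\,d\ph\,du
$$
is a smooth volume on $P$. Let us compute the divergence of the vector field $X$ in \eqref{Eq:u}. The equations for $u$ contribute $\operatorname{div}_\omega F$, which vanishes as it does for the Euler equations of a free rigid body. Using $\partial_\ph\,\omega(\ph,u)=A\omega$ and Lemma~\ref{L:ab}$(i)$, we get
\begin{align*}
\operatorname{div}_\mu X&=-\omega_\tg\cot\theta+\big[(\omega_\tg+\alpha\omega_\n+\beta\omega_\e)\cot\theta-\e\cdot A\omega\big]-\alpha(\omega_\n\cot\theta-\omega_\e)\\
&=\beta\,\omega_\e\cot\theta+\alpha\,\omega_\e-\e\cdot A\omega .
\end{align*}
Fix $H_0$ and $\tau>0$. On the invariant set $\{H<H_0\}$ the vector $\omega$ is bounded. Since $\beta\equiv0$, it follows that $|\operatorname{div}_\mu X|\le C$ on this set.

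For small $\varepsilon>0$, let $\Sigma_\varepsilon=\{H<H_0,\ \sin\theta=\varepsilon\}$. The unsigned flux of $X$ through this hypersurface is
$$
\int_{\Sigma_\varepsilon}|\mathbf i_X\mu|=\varepsilon\int_{\Sigma_\varepsilon}f\,|\omega_\tg|\,d\ph\,du\le C_1\varepsilon .
$$
Let $\Phi_s$ be the local flow of $X$, and let $\Psi(s,y)=\Phi_{-s}(y)$, defined on an open subset of $(0,\tau)\times\Sigma_\varepsilon$. By Liouville's formula, $|\Psi^*\mu|\le \exp(C\tau)\,ds\,|\mathbf i_X\mu|$. Hence the image $B_\varepsilon$ of $\Psi$ satisfies
$$
\mu(B_\varepsilon)\le C_1\tau\exp(C\tau)\,\varepsilon .
$$
A point with $H<H_0$ that falls before time $\tau$ belongs to $B_\varepsilon$ for all sufficiently small $\varepsilon$. By Fatou's lemma, such points form a set of measure zero. We conclude by taking the union over all positive integers $H_0$ and $\tau$.
\end{proof}

\subsection{Falls with infinitely many turns}

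We say that a $2\pi$-periodic solution $\xi$ of \eqref{Eq:linear} is \emph{circulating} if $\xi_\n$ has no zeros. In that case we define
$$
\Lambda:=\oint\frac{\xi_\tg}{\xi_\n},
$$
which does not change when $\xi$ is multiplied by a nonzero constant.

\begin{theorem}\label{T:turns}
If \eqref{Eq:linear} has a circulating solution with $\Lambda\neq0$, then there is a nonempty open set of initial conditions whose solutions fall and satisfy
$$
C^{-1}\le\frac{\theta(t)}{T-t}\le C\qquad\mbox{and}\qquad C^{-1}\le (T-t)\,|\dot\ph(t)|\le C\qquad\mbox{for } 0\le t<T.
$$
Here $T$ is the time of the fall and $C$ is a constant. In particular, the contact point goes around the edge infinitely many times before the fall.
\end{theorem}

\begin{proof}
Choose the sign of the circulating solution $\xi=\omega(\cdot,u^0)$ so that $\Lambda\xi_\n>0$. Let $G(\ph)$ be a periodic function with $G'=\xi_\tg/\xi_\n-\Lambda/2\pi$, and set $W=\theta\exp G(\ph)$. The $\xi_i$ are bounded on $\R$, so $\omega-\xi(\ph)=O(|u-u^0|)$ uniformly in $\ph\in\R$. Then \eqref{Eq:u} gives, with the same uniformity,
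$$
\theta\dot\ph=\xi_\n+O(\theta+|u-u^0|),\qquad
\dot W=(-\omega_\tg+G'\theta\dot\ph)\exp G=-\frac{\Lambda\xi_\n}{2\pi}\exp G+O(\theta+|u-u^0|).
$$
Hence, for small $\varepsilon$, both $-\dot W$ and $\theta|\dot\ph|$ lie between positive constants on the region $\{0<W\le\varepsilon,\ |u-u^0|\le\varepsilon\}$. On this region $\dot u$ is bounded.

A solution that starts with $|u-u^0|<\varepsilon/2$ and with $W$ small enough therefore stays in the region until $W$ reaches $0$, which takes a time $O(W(0))$. The estimates follow because $\theta$, $W$ and $T-t$ are comparable.
\end{proof}

\begin{remark}\label{R:gap}
Theorems~\ref{T:open} and~\ref{T:null} leave out only the case $\beta\equiv0$, $\oint\alpha\neq0$. If in this case there is a circulating solution, then $\Lambda=-\oint\alpha$ by Lemma~\ref{L:ab}$(i)$, and Theorem~\ref{T:turns} applies. We do not decide what happens when there is none. The next section shows that the case $\beta\equiv0$, $\oint\alpha\neq0$ never occurs for disks, nor when $\e$ is a principal axis.
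\end{remark}

\begin{remark}
The three theorems hold on an inclined plane as well, with $\gamma$ its normal. One adds the angle $\psi$ of rotation about $\gamma$ to the variables. The gravity term in $F$ then depends on $\psi$, but it is still bounded and independent of $\omega$. Since $\dot\psi$ does not depend on $\psi$, the volume $\mu\wedge d\psi$ has the divergence computed above. The energy bound is replaced by $|u(t)|\le|u(0)|+C|t|$, which holds because $K\omega\times\omega$ is orthogonal to $\omega$. Thus the classifications below do not depend on the slope.
\end{remark}

\section{The classification}\label{S:Classification}

We now solve the equation $\beta\equiv0$, which by Lemma~\ref{L:ab}$(ii)$ is the same as $\Delta\equiv0$. We write $I_3=\e\cdot I\e$. The condition on $\alpha$ will be checked with the following lemma.

\begin{lemma}\label{L:alpha}
We have $\oint\alpha=0$ in each of the following situations:
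\begin{enumerate}
\item[$(i)$] $c=0$ and $\e$ is a principal axis; or $I$ is scalar; or the edge is a circle centered at the center of mass;
\item[$(ii)$] the edge and $I$ are invariant under the reflection in a plane that is parallel to $\e$ and contains the center of mass.
\end{enumerate}
\end{lemma}

\begin{proof}
$(i)$ In the three cases $x\times\n$ is, respectively, parallel to $\e$, orthogonal to $x$, and zero. In each of them $K(x\times\n)=(I_3+m|x|^2)\,x\times\n$. Since $\e\cdot(x\times\n)=-h'$ and $x\cdot x'=\rho h'$, we obtain
$$
\e\cdot A\e=-\frac{m\rho h'}{I_3+m|x|^2}=-\tfrac12\big(\log(I_3+m|x|^2)\big)'.
$$
The claim follows from Lemma~\ref{L:ab}$(iii)$.

$(ii)$ The reflection $\sigma$ acts on the edge by $\ph\mapsto2\ph_0-\ph$ for some $\ph_0$. This substitution preserves $\rho$ and replaces $\n$, $x$, $K$ by $\sigma\n$, $\sigma x$, $\sigma K\sigma$. As $\e\times\sigma x=-\sigma(\e\times x)$, we get $\alpha(2\ph_0-\ph)=-\alpha(\ph)$.
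\end{proof}

\subsection{Disks}

For a disk of radius $R$ we have $x=R\n+d$, where $d$ is the vector from the center of the edge to the center of mass. Thus $h=R+d\cdot\n$ and $c=d\cdot\e$.

\begin{theorem}\label{T:disk}
The falling set of a disk has measure zero if and only if one of the following holds:
\begin{enumerate}
\item[\textup{(a)}] $c=0$ and $\e$ is a principal axis of inertia;
\item[\textup{(b)}] $d=0$;
\item[\textup{(c)}] $d\neq0$ and $I$ is invariant under the rotations about $d$.
\end{enumerate}
For every other disk the falling set contains a nonempty open set.
\end{theorem}

\begin{proof}
In cases (a), (b) and (c), the vectors $\n$, $x$, $I\n$, $Ix$ all lie in $\e^\perp$, in $\operatorname{span}\{\n,I\n\}$ and in $\operatorname{span}\{\n,d\}$, respectively. Hence $\Delta\equiv0$. Moreover $\oint\alpha=0$ by Lemma~\ref{L:alpha}, where in case (c) we reflect in a plane containing the directions $\e$ and $d$. By Theorem~\ref{T:null}, $\F$ has measure zero.

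In view of Theorem~\ref{T:open}, it remains to show that $\Delta\equiv0$ and $d\ne0$ imply (a) or (c). For $y\in\R^3$, define
$$
\ell(y)=\det(y,Id,d),\qquad q(y)=\det(y,Iy,d),\qquad p(y)=\det(y,Iy,Id),
$$
where $Id$ is the image of $d$ under $I$. Expanding the determinant gives
$$
-\Delta=p(\n)+m(R+d\cdot\n)\big(R\,q(\n)+\ell(\n)\big).
$$
We separate the odd and the even parts in $\n$ and make them homogeneous. This shows that, for all $y$ in the plane $E=\e^\perp$,
\begin{equation}\label{Eq:parity}
|y|^2\,\ell(y)+(d\cdot y)\,q(y)=0,\qquad p(y)+mR^2q(y)+m(d\cdot y)\,\ell(y)=0 .
\end{equation}
We will also use the identity
\begin{equation}\label{Eq:q}
q(\n)=c\;\tg\cdot I\n-(\e\cdot I\n)(d\cdot\tg).
\end{equation}

First, we prove that $\ell$ and $q$ vanish on $E$. Suppose that $d$ is parallel to $\e$. Then the first equation in \eqref{Eq:parity} gives $\ell|_E=0$. So the vector $Id\times d$ is orthogonal to $E$ and to $d$, and it vanishes. Hence $p=I_3\,q$, and the second equation gives $q|_E=0$.

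If $d$ is not parallel to $\e$, we choose the frame so that $d=d_1\e_1+c\,\e$ with $d_1\ne0$. The polynomial $|y|^2$ on $E$ is irreducible over $\R$, so the first equation in \eqref{Eq:parity} forces
$$
q(y)=\lambda|y|^2,\qquad \ell(y)=-\lambda\,d\cdot y\qquad (y\in E)
$$
for some constant $\lambda$. Averaging \eqref{Eq:q} over $\ph$ gives $\lambda=d_1I_{23}/2$. At $y=\e_1$ we have $q(\e_1)=cI_{12}$ and $\ell(\e_1)=c(d_1I_{12}+cI_{23})$, and therefore
$$
-\lambda d_1=\ell(\e_1)=\lambda d_1+c^2I_{23}.
$$
It follows that $(d_1^2+c^2)I_{23}=0$. Thus $\lambda=0$, as claimed.

Second, we distinguish two cases. If $c=0$, then \eqref{Eq:q} gives $(\e\cdot I\n)(d\cdot\tg)\equiv0$. The second factor has only isolated zeros, so $\e$ is a principal axis and (a) holds.

If $c\neq0$, then $E$ and $d$ span $\R^3$, and $\ell|_E=0$ implies $Id\times d=0$. Consequently $q(y+sd)=q(y)$ for all $s\in\R$, so $q$ vanishes on $\R^3$. For $y\in d^\perp$ the vector $Iy$ then lies in $\operatorname{span}\{y,d\}\cap d^\perp$. Hence $I$ is scalar on $d^\perp$, which is (c).
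\end{proof}

\begin{remark}
The disks in (b) and (c) are great circles of the Chaplygin ball and of the Routh sphere, two classical integrable rolling bodies \cite{BM}. In (c) the axis of symmetry may be inclined to the plane of the edge. A body that lies on one side of this plane, and is not contained in it, has $c\ne0$. For such a disk, (c) is the only possibility.
\end{remark}

\subsection{Edges orthogonal to a principal axis}

\begin{theorem}\label{T:principal}
Consider an edge of arbitrary shape, and suppose that $I=\operatorname{diag}(I_1,I_2,I_3)$ in the frame $(\e_1,\e_2,\e)$. Then $\F$ has measure zero if and only if one of the following holds:
\begin{enumerate}
\item[$(i)$] $c=0$;
\item[$(ii)$] $I_1=I_2=I_3$;
\item[$(iii)$] the edge is an ellipse centered at the orthogonal projection of the center of mass, with semi-axes $a_1,a_2$ along $\e_1,\e_2$, and
\begin{equation}\label{Eq:tuned}
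(I_3-I_1)(I_3+ma_1^2)=(I_3-I_2)(I_3+ma_2^2).
\end{equation}
\end{enumerate}
Otherwise $\F$ contains a nonempty open set.
\end{theorem}

\begin{proof}
Let $k=\tg\cdot I\tg=I_1\sin^2\ph+I_2\cos^2\ph$ and $s=\tg\cdot I\n$, so that $k'=-2s$. Computing in the frame $(\n,\tg,\e)$ with \eqref{Eq:x}, we find
$$
\Delta=-mhc\,(hs+h'k)-cI_3\,(s-mhh')=-\frac c2\,(I_3+mh^2)^2\left(\frac{I_3-k}{I_3+mh^2}\right)'.
$$
Hence $\Delta\equiv0$ if and only if $c=0$ or
\begin{equation}\label{Eq:lambda}
I_3-k=\lambda\,(I_3+mh^2)\qquad\mbox{for a constant }\lambda .
\end{equation}
The value $\lambda=0$ gives $(ii)$. If $\lambda\ne0$, then $h^2=a_1^2\cos^2\ph+a_2^2\sin^2\ph$ for some $a_1,a_2\ge0$. Neither $a_i$ vanishes, since otherwise $h+h''=0$ on an interval. So $h$ has no zeros, and it is positive because $\oint h=\oint\rho>0$. Thus $h$ is the support function of the ellipse in $(iii)$, and \eqref{Eq:lambda} at $\ph=0,\pi/2$ gives \eqref{Eq:tuned}. Conversely, $(iii)$ implies \eqref{Eq:lambda}.

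In all three cases $\oint\alpha=0$ by Lemma~\ref{L:alpha}. The result follows from Theorems~\ref{T:open} and~\ref{T:null}.
\end{proof}

\begin{corollary}
A flat plate bounded by an edge almost never falls, whatever its shape and density. On the other hand, fix the mass, the edge, and a center of mass with $c\neq0$. Then $\F$ has interior points for all inertia tensors outside a proper algebraic subset.
\end{corollary}

\begin{proof}
A flat plate satisfies Theorem~\ref{T:principal}$(i)$. For the second claim, $\Delta(\ph)$ is a polynomial in $I$ for each $\ph$. These polynomials are not all zero: when $\e$ is a principal axis and $I_3$ is fixed, \eqref{Eq:lambda} allows at most a one-parameter family of restrictions of $I$ to $\e^\perp$.
\end{proof}

\section{Examples}\label{S:Examples}

\subsection{The homogeneous elliptic cylinder}

Consider a homogeneous right cylinder of height $L$ over an ellipse with semi-axes $a_1\neq a_2$. Here $c=L/2$ and
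$$
I_1=m\Big(\frac{a_2^2}4+\frac{L^2}{12}\Big),\qquad I_2=m\Big(\frac{a_1^2}4+\frac{L^2}{12}\Big),\qquad I_3=m\,\frac{a_1^2+a_2^2}4 .
$$
The difference of the two sides of \eqref{Eq:tuned} is $m^2(a_1^2-a_2^2)\big(\frac5{16}(a_1^2+a_2^2)-\frac1{12}L^2\big)$. By Theorem~\ref{T:principal}, the cylinder falls onto its base for an open set of initial conditions, unless $L^2=\frac{15}4(a_1^2+a_2^2)$. For this one height it almost never falls.

\subsection{A thick coin with unequal moments of inertia}

The rolling model allows the plane to pull on the body and to exert any amount of friction. The next result shows that open sets of falls do not depend on this idealization.

\begin{proposition}\label{P:reaction}
Consider a disk with $d=c\,\e$, $c>0$, and $I=\operatorname{diag}(I_1,I_2,I_3)$, $I_1\ne I_2$. For every $\nu>R/c$ there is a nonempty open set of falling motions along which
$$
|\mathbf N-(\mathbf N\cdot\gamma)\gamma|<\nu\;\mathbf N\cdot\gamma .
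$$
That is, the normal reaction is positive and dry friction with coefficient $\nu$ is enough to sustain rolling until the fall.
\end{proposition}

\begin{proof}
We replace $\omega_\n$ by $w=\omega_\n\cot\theta$, so that $\dot\ph=w-\omega_\e$. By \eqref{Eq:motion} and \eqref{Eq:reaction}, the quantities $\dot\ph$, $\dot\omega$, $\dot\omega_\tg$, $\dot\omega_\e$ and $\mathbf N$ are smooth functions of $(\theta,\ph,w,\omega_\tg,\omega_\e)$ up to $\theta=0$. The same is true of
$$
\Xi:=\dot w\tan\theta=\n\cdot\dot\omega+(w-\omega_\e)\,\omega_\tg+\frac{w\,\omega_\tg}{\cos^2\theta}.
$$
Let us evaluate them at $\theta=\omega_\tg=0$, $\omega_\e=\lambda$. We have $x\times\n=c\,\tg$, $\e\times x=R\,\tg$ and $K\e\times\e=mcR\,\tg$. Hence $\beta=mRc\;\n\cdot K^{-1}\tg$ and
$$
\dot\omega=mR\,(\lambda cw+g)\,K^{-1}\tg,\qquad \Xi=\beta\,(\lambda w+g/c),\qquad \mathbf N=m(\dot\omega\times x-\lambda Rw\,\n+g\,\e).
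$$
By the proof of Theorem~\ref{T:disk}, there is $\ph_0$ with $\beta(\ph_0)\ne0$. Choose $\lambda$ with $\lambda\beta(\ph_0)<0$ and let $w_0=-g/(\lambda c)$. At $(\ph,w)=(\ph_0,w_0)$ we get
$$
\dot\omega=0,\qquad \Xi=0,\qquad \partial_w\Xi<0,\qquad \mathbf N=\frac{mg}{c}\,(R\,\n+c\,\e).
$$
Thus the required inequality holds at this point. Choose a small $\delta>0$ and then a much smaller $\varepsilon>0$. The inequality persists on the region
$$
0<\theta\le\varepsilon,\qquad |\ph-\ph_0|\le\varepsilon,\qquad |w-w_0|\le\delta,\qquad \varepsilon\le\omega_\tg\le3\varepsilon,\qquad |\omega_\e-\lambda|\le\varepsilon,
$$
and $\dot w$ points inwards on the faces $w=w_0\pm\delta$. On this region $\dot\theta\le-\varepsilon$, while $\dot\ph$, $\dot\omega_\tg$ and $\dot\omega_\e$ are bounded. As in Theorem~\ref{T:open}, every solution that starts with $(\ph,w,\omega_\tg,\omega_\e)$ close to $(\ph_0,w_0,2\varepsilon,\lambda)$ and with $\theta$ small enough falls without leaving the region.
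\end{proof}

\subsection{Infinitely many turns near a symmetric coin}

Disks are parametrized by $(m,R,d,I)$ in an open subset of $\R^{11}$. Let $\mathcal U$ be the open set of parameters for which the holonomy $\mathsf M$ is not the identity and the periodic solution of \eqref{Eq:linear}, which is then unique up to a factor, is circulating. The axis of $\mathsf M$ depends analytically on the parameters, so $\Lambda$ is a real-analytic function on $\mathcal U$.

\begin{proposition}\label{P:turns}
The axisymmetric disks with $c>0$ lie in one connected component $\mathcal U_0$ of $\mathcal U$. The function $\Lambda$ is nonzero on an open dense subset of $\mathcal U_0$ of full measure, and Theorem~\ref{T:turns} applies to all disks in this subset.
\end{proposition}

\begin{proof}
For $d=c\,\e$ and $I=\operatorname{diag}(I_1,I_1,I_3)$, let $\kappa=I_1+mR^2+mc^2$. Then $A\xi=\kappa^{-1}mR(R\xi_\n+c\,\xi_\e)\,\tg$, and \eqref{Eq:linear} becomes
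$$
(\xi_\n)'=\xi_\tg,\qquad (\xi_\tg)'=-\sigma^2\xi_\n+\frac{mRc}{\kappa}\,\xi_\e,\qquad (\xi_\e)'=0,\qquad\mbox{where}\quad \sigma^2=\frac{I_1+mc^2}{\kappa}\in(0,1).
$$
So $\mathsf M$ has eigenvalues $1$ and $\exp(\pm2\pi i\sigma)\neq1$. The periodic solution is $\e+mRc\,(I_1+mc^2)^{-1}\n$, which is circulating. These disks form a connected set, and the first claim follows.

By analyticity, it remains to find one point of $\mathcal U_0$ with $\Lambda\neq0$. Take $R=c=1$, $d=d_\perp+\e$ with $d_\perp=d_1\e_1+d_2\e_2$, and $I=\operatorname{diag}(I_1,I_2,1)$. We let $(I_1,I_2,d_1,d_2)$ range in a small closed box centered at $(1,1,0,0)$, and we let $m\to0$. Denote by $\mathsf J$ the map $y\mapsto\e\times y$, so that $\oint\tg\,\n^T=\pi\mathsf J$. Since $A=mI^{-1}(x'x^T-x\cdot x')+O(m^2)$, we have
$$
(\mathsf M-1)/m=\pi I^{-1}\mathsf J+O(m).
$$
The leading term has rank two and kernel $\R\e$, while the left-hand side is singular because $\mathsf M$ is a rotation. Hence the left-hand side has rank two for small $m$, and its kernel is analytic in all the parameters up to $m=0$. The periodic solution, normalized by $\xi_\e(0)=1$, is therefore
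$$
\xi=\e+m\eta+O(m^2),\qquad\mbox{with}\qquad \eta'=I^{-1}\big(\tg-(d_\perp\cdot\tg)\,\e\big).
$$
The component of $\eta$ in $\e^\perp$ is thus $Z\n+b$, where $Z=\operatorname{diag}(1/I_1,1/I_2)$ and $b\in\e^\perp$ is constant.

To find $b$, observe that \eqref{Eq:linear} implies $(K\xi)'=m\,x'\times(\xi\times x)$. Periodicity then gives $\oint x'\times(\eta\times x)=0$. The component of this identity in $\e^\perp$ is
$$
0=\oint\big[(d_\perp\cdot\tg)(Z\n+b)-\big(\tg\cdot(Z\n+b)\big)(\n+d_\perp)\big]=\pi Z\mathsf J^Td_\perp-\pi\mathsf J^Tb ,
$$
so $b=(d_1/I_2,\,d_2/I_1)$. If the box is small, $\eta_\n=\n\cdot Z\n+b\cdot\n$ is positive. Hence, for some $m_0>0$, the whole box with $0<m<m_0$ lies in $\mathcal U$. This set is connected and contains axisymmetric disks, so it lies in $\mathcal U_0$.

Finally, $2\eta_\tg=(\eta_\n)'+b\cdot\tg$. Expanding in $b$ and discarding the terms that vanish by parity, we obtain
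$$
\lim_{m\to0}\Lambda=\frac12\oint\frac{b\cdot\tg}{\n\cdot Z\n+b\cdot\n}=-\frac{b_1b_2}2\oint\frac{\cos2\ph}{(\n\cdot Z\n)^2}+O(|b|^3).
$$
If $I_1\ne I_2$, then $(\n\cdot Z\n)^{-2}$ is a strictly monotone function of $\cos2\ph$, so the last integral is not zero. Taking $d_1=d_2\ne0$ small, and then $m$ small, we get $\Lambda\ne0$.
\end{proof}

\begin{remark}
Proposition~\ref{P:turns} concerns the rolling model \eqref{Eq:motion}. In contrast with Proposition~\ref{P:reaction}, we make no claim about the sign of the normal reaction along these motions.
\end{remark}

\end{document}
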